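\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Large Erd\H os--Straus--Schinzel exceptions]{Large exceptions in the\\ Erd\H os--Straus--Schinzel problem:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schinzel conjectured that for each $m\ge4$, only finitely many fractions $m/n$ fail to be
a sum of 3 unit fractions. Pomerance and Weingartner, building on estimates of Elsholtz and Tao,
showed that failures occur with $n$ as large as $\exp(m^{1/3+o(1)})$.
We give a short proof of this theorem that assumes only textbook results.
We bound the reciprocal sum of the primes $p$ with $m/p$ representable, the main tool being
a pointwise inequality for the divisor function whose proof takes a few lines.
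The argument also slightly improves their lower bound for the number of exceptional primes.
\end{abstract}

\maketitle

\section{Introduction}
Every positive rational is a sum of unit fractions, but it can be hard to say how many
summands are needed. Erd\H os and Straus conjectured in the 1940s that 3 summands will do for $4/n$
whenever $n\ge2$. Schinzel proposed that the same is true of $m/n$ for any $m\ge4$, as soon as $n$ is large
in terms of $m$. Given $m$, let us call $n$ \emph{representable} if $m/n$ is a sum of 3 unit
fractions, not necessarily distinct, and \emph{exceptional} otherwise.
Vaughan \cite{V} showed that for fixed $m$ the exceptional numbers are very sparse, and a recent
preprint of Trybushnyi \cite{T} gives a stronger bound that is uniform in $m$.

In the other direction, Pomerance and Weingartner \cite[Theorem 1.1]{PW} found that exceptions persist
for a remarkably long time.

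\begin{theorem}[Pomerance--Weingartner]
\label{th-main}
Let $\epsilon>0$. If $m$ is sufficiently large in terms of $\epsilon$, then $m/n$ fails to be a sum of $3$
unit fractions for some $n>\exp(m^{1/3-\epsilon})$.
\end{theorem}

Their proof parametrizes two types of solutions and counts the primes admitting each type
by adapting Sections 8 and 9 of Elsholtz--Tao \cite{ET}. The harder of the two counts rests on
\cite[Proposition 1.4]{ET}, and this in turn on a uniform version of a theorem of Erd\H os \cite{E}
about the divisors of polynomial values.

In this paper we give a short proof of Theorem \ref{th-main} that quotes none of these results. It
yields the following quantitative form, which is \cite[Theorem 3.1]{PW} with Euler's function
$\varphi(m)$ replaced by $m$.

\begin{theorem}
\label{th-count}
For some absolute constant $c>0$ and all $m\ge8$, the number of exceptional primes exceeds
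$\exp\{c\,m^{1/3}/(\log m)^{2/3}\}$.
\end{theorem}

Both theorems come from one estimate.

\begin{theorem}
\label{th-recip}
There is an absolute constant $C$ such that if $m\ge4$ and $\log N\ge m^{1/4}$, then
\[
\sum_{\substack{p\le N,\ p\,\nmid\,m\\ p\ \mathrm{representable}}}\frac1p
\le C\,\frac{(\log N)^3(\log\log N)^2}{m}.
\]
\end{theorem}

As in \cite{ET} and \cite{PW}, we cover the representable primes by residue classes and apply
the Brun--Titchmarsh inequality. The savings come in three places. First, a single factorization
gives both types of residue classes, along with the bound on their moduli. Second, weighting $p$ by $1/p$ leads to
plain harmonic sums over a square. No dyadic decomposition of the parameters is needed, Euler's function
does not enter the divisor sums, and one of the two types is disposed of in a line. Third, and most important,
the theorem of Erd\H os is replaced by a pointwise inequality and a telescoping sum
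(Lemmas \ref{lem-point} and \ref{lem-weight}). These need no division into cases and no count of smooth numbers.

Throughout, $p,q,\ell$ denote primes, $\tau(n)$ is the number of divisors of $n$, and all implied constants
are absolute. Besides quadratic reciprocity, we assume only the following standard facts;
see \cite[Chs.~2, 3, 9]{MV}.
\begin{itemize}
\item We have $\tau(n)\ll n^{1/32}$, and $\varphi(n)\gg n/\log\log n$ for $n\ge3$.
\item (Mertens) For $x\ge2$ we have $\sum_{\ell\le x}(\log\ell)/\ell\ll\log x$ and
$\sum_{\ell\le x}1/\ell=\log\log x+B+O(1/\log x)$, where $B$ is a constant.
\item (Brun--Titchmarsh) For $x\ge2k$, a residue class mod $k$ contains
$\ll x/(\varphi(k)\log(x/k))$ primes up to $x$.
\item (P\'olya--Vinogradov) The sum of a nonprincipal character mod $k$ over any interval is
$\ll k^{1/2}\log k$.
\end{itemize}

\section{Some basic congruences}
The residue classes in the next lemma go back to Aigner \cite{A} and Nakayama \cite{N};
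see also \cite[Section 2]{ET} and \cite[Section 2]{PW}.
We reach them by the classical factorization for a sum of 2 unit fractions.
For $m=4$, a similar description of the solutions by divisors of $x^2$ is in Bradford \cite{Br}.

\begin{lemma}
\label{lem-cong}
Let $m\ge4$ and let $p\nmid m$ be a representable prime. Then there are $a,b,f\in\mathbb N$ with
\[
p\equiv-f\pmod{mab},\qquad mab\le3p,
\]
such that $f\mid a+b$ or $f\mid ma^2b+1$.
\end{lemma}

\begin{proof}
Write $m/p=1/x+1/y+1/z$ with $x$ the least denominator. Then $p<mx\le3p$, so $x<p$, and
$f:=mx-p$ is positive and coprime to $px$. From $f/(px)=1/y+1/z$ we get
\[
(fy-px)(fz-px)=p^2x^2,
\]
with both factors positive. One of the factors is not divisible by $p^2$, so it is $pt$ or $t$ for some $t\mid x^2$.
Write $t=u^2w$ with $w$ squarefree. Then $uw\mid x$, say $x=uvw$.

If the factor is $pt$, then $f$ divides $pt+px=puw(u+v)$. So $f\mid u+v$, and we take $(a,b)=(u,v)$.
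If it is $t$, then $f\mid t+px$, and since $p\equiv mx\pmod f$, we see that $f$ divides
$t+mx^2=u^2w(1+mv^2w)$. So $f\mid mv^2w+1$, and we take $(a,b)=(v,w)$.
Either way $mab$ divides $mx=p+f\le3p$.
\end{proof}

\begin{lemma}
\label{lem-bt}
For $N\ge4$, a positive integer $k\le3N$, and any integer $r$,
\[
\sum_{\substack{k/3\le p\le N\\ p\,\equiv\,r\ (\mathrm{mod}\ k)}}\frac1p\ll\frac{(\log\log N)^2}{k}.
\]
\end{lemma}

\begin{proof}
At most 2 terms have $p\le2k$, and they contribute at most $6/k$. For $j\ge1$, the terms with
$2^jk<p\le2^{j+1}k$ contribute $\ll1/(j\varphi(k))$, by Brun--Titchmarsh.
Now sum over $j\ll\log N$ and use $\varphi(k)\gg k/\log\log N$.
\end{proof}

\section{An upper bound for the divisor function}
Lemma \ref{lem-cong} leads us to average $\tau(ma^2b+1)$, and for this we would like to look at small
divisors only. Inequalities such as Landreau's \cite{L} allow this, but they cost a power of $\log N$ on
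average, which would spoil the exponent $1/3$. We use a weight that costs only a constant factor.
Let $P(h)$ be the largest prime factor of $h$, and put
\[
\eta(\ell)=\min\Big\{\frac14,\frac8{\log\ell}\Big\},\qquad
W(1)=1,\qquad W(h)=h^{\eta(P(h))}\quad(h>1).
\]
The splitting of $n$ in the next proof is that of Erd\H os \cite{E}, used also in \cite{Sh} and
\cite[Section 7]{ET}. The weight $W$ is a form of Rankin's trick.

\begin{lemma}
\label{lem-point}
For every integer $n\ge2$,
\[
\tau(n)\ll\sum_{\substack{h\,|\,n\\ h\le n^{1/4}}}W(h).
\]
\end{lemma}

\begin{proof}
List the prime factors of $n$, with multiplicity, in nondecreasing order. Let $g$ be the longest initial
product, possibly empty, that is at most $n^{1/4}$. Let $\ell$ be the next prime in the list, so that
$n<(g\ell)^4$, and let $\eta=\eta(\ell)$. As $n/g$ is a product of at most $\log n/\log\ell$ primes, we have
$\tau(n/g)\le n^{1/\log\ell}$. Also $\tau(n/g)\ll n^{1/32}$, so
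\[
\tau(n/g)\ll n^{\eta/8}<(g\ell)^{\eta/2}\le e^4g^{\eta/2}.
\]
Therefore
\[
\tau(n)\le\tau(g)\tau(n/g)\ll\sum_{h\,|\,g}g^{\eta/2}
\le\sum_{h\,|\,g}\frac{h^\eta+(g/h)^\eta}2=\sum_{h\,|\,g}h^\eta.
\]
Finally, $h^\eta\le W(h)$ for $h\mid g$, since no prime factor of $g$ exceeds $\ell$.
\end{proof}

\begin{lemma}
\label{lem-weight}
Let $\rho\ge0$ be multiplicative, with $\rho(\ell)\le2$ and $\rho(\ell^j)\le4\rho(\ell)$ for all primes $\ell$
and all $j\ge1$. Then for $N\ge2$,
\[
\sum_{h\le N}\frac{W(h)\rho(h)}h\ll\prod_{\ell\le N}\Big(1+\frac{\rho(\ell)}\ell\Big).
\]
\end{lemma}

\begin{proof}
Fix a prime $q$ and let $\eta=\eta(q)$. For $\ell\le q$ we have $\ell^\eta=1+O(\log\ell/\log q)$.
Since $\eta\le1/4$, it follows that
\[
\theta_\ell:=\sum_{j\ge1}\frac{\rho(\ell^j)}{\ell^{j(1-\eta)}}
=\frac{\rho(\ell)}\ell\Big(1+O\Big(\frac{\log\ell}{\log q}+\frac1{\ell^{1/2}}\Big)\Big).
\]
So $\theta_q\ll\rho(q)/q$, and by Mertens, $\sum_{\ell<q}|\theta_\ell-\rho(\ell)/\ell|\ll1$. Thus,
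\[
\sum_{P(h)=q}\frac{W(h)\rho(h)}h=\theta_q\prod_{\ell<q}(1+\theta_\ell)
\ll\frac{\rho(q)}q\prod_{\ell<q}\Big(1+\frac{\rho(\ell)}\ell\Big).
\]
The sum of the right side over $q\le N$ telescopes to $\prod_{\ell\le N}(1+\rho(\ell)/\ell)-1$,
and the term $h=1$ contributes 1.
\end{proof}

For a positive integer $k$, let $\chi_k(u)$ be the Jacobi symbol $\big(\frac{-k}u\big)$ when $u>0$ is odd,
and let $\chi_k(u)=0$ when $u$ is even.

\begin{corollary}
\label{cor-poly}
Uniformly for $k\in\mathbb N$ and $N\ge2$,
\begin{align}
\sum_{\substack{t\le N\\ kt+1\le t^4}}\frac{\tau(kt+1)}t&\ll\log^2N,\label{eq-lin}\\
\sum_{\substack{t\le N\\ kt^2+1\le t^4}}\frac{\tau(kt^2+1)}t
&\ll\log^2N\,\exp\Big(\sum_{\ell\le N}\frac{\chi_k(\ell)}\ell\Big).\label{eq-quad}
\end{align}
\end{corollary}

\begin{proof}
Let $F(t)$ be $kt+1$ or $kt^2+1$, and let $\rho(h)$ be the number of roots of $F$ mod $h$, a multiplicative function.
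If $\ell\mid k$, then $\rho(\ell^j)=0$. Suppose $\ell\nmid k$. In the linear case $\rho(\ell^j)=1$.
In the quadratic case $\rho(\ell^j)=1+\chi_k(\ell)$ for odd $\ell$, while $\rho(2)=1$ and $\rho(2^j)\le4$.
So Lemma \ref{lem-weight} applies.

Each interval $[ih,(i+1)h)$ contains $\rho(h)$ integers $t$ with $h\mid F(t)$. Hence, by Lemmas
\ref{lem-point} and \ref{lem-weight}, the sum to be estimated is
\[
\ll\sum_{h\le N}W(h)\sum_{\substack{h\le t\le N\\ h\,|\,F(t)}}\frac1t
\le\sum_{h\le N}W(h)\sum_{i\le N}\frac{\rho(h)}{ih}
\ll\log N\,\exp\Big(\sum_{\ell\le N}\frac{\rho(\ell)}\ell\Big).
\]
For every $\ell$ we have $\rho(\ell)\le1$ in the linear case and $\rho(\ell)\le1+\chi_k(\ell)$ in the
quadratic case, so Mertens' estimate completes the proof.
\end{proof}

\section{A divisor sum in two variables}
We next show that the last factor in \eqref{eq-quad} is harmless on average. Using the Jacobi symbol as a character
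in each of its two arguments is the method of \cite[Section 7]{ET}. Mond and Portier \cite{MP} observed that a
nontrivial character sum estimate saves a logarithm there.

\begin{lemma}
\label{lem-char}
For $m,N\ge4$,
\[
\sum_{b\le N}\frac1b\exp\Big(\sum_{\ell\le N}\frac{\chi_{mb}(\ell)}\ell\Big)\ll\log N+\log^2m.
\]
\end{lemma}

\begin{proof}
Let $s=1+1/\log N$. By Mertens, both $\sum_{\ell\le N}(\ell^{-1}-\ell^{-s})$ and $\sum_{\ell>N}\ell^{-s}$
are $O(1)$. So the exponential in the lemma is within a bounded factor of the positive number
\[
L_b:=\prod_\ell\Big(1-\frac{\chi_{mb}(\ell)}{\ell^s}\Big)^{-1}=\sum_{u\ge1}\frac{\chi_{mb}(u)}{u^s}.
\]
By quadratic reciprocity $\chi_k$ is a character mod $4k$, and it is nonprincipal since $\chi_k(4k-1)=-1$.
Its partial sums are thus $O(k)$, and by partial summation the terms of $L_b$ with $u>U$ have sum $O(mb/U)$.

For $b<m^2$ we take $U=m^3$ to get $L_b\ll\log m$, so that $\sum_{b<m^2}L_b/b\ll\log^2m$.
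For $b\ge m^2$ we take $U=b^{3/2}\ge mb$, getting
\[
\sum_{m^2\le b\le N}\frac{L_b}b
=\sum_{u\ \mathrm{odd}}\frac{\chi_m(u)}{u^s}
\sum_{\max\{m^2,\,u^{2/3}\}\le b\le N}\frac1b\Big(\frac bu\Big)+O(\log N).
\]
The inner sum is trivially $O(\log N)$, so the squares $u$ contribute $O(\log N)$ in all.
If $u$ is not a square, then $\big(\frac{\cdot}u\big)$ is a nonprincipal character mod $u$, and by
P\'olya--Vinogradov and partial summation the inner sum is $\ll u^{1/2-2/3}\log u$.
These $u$ contribute $\ll\sum_u u^{-7/6}\log u\ll1$.
\end{proof}

\begin{prop}
\label{prop-sum}
If $m\ge4$ and $\log N\ge m^{1/4}$, then
\[
\sum_{a,b\le N}\frac{\tau(a+b)+\tau(ma^2b+1)}{ab}\ll\log^3N.
\]
\end{prop}

\begin{proof}
Since $\frac1{ab}=\frac1{a+b}\big(\frac1a+\frac1b\big)$, we have
\[
\sum_{a,b\le N}\frac{\tau(a+b)}{ab}\le2\sum_{a\le N}\frac1a\sum_{n\le2N}\frac{\tau(n)}n
\le2\Big(\sum_{a\le2N}\frac1a\Big)^3\ll\log^3N.
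\]
Now consider $\tau(ma^2b+1)$. When $a,b\le m$ it is $\ll m^{1/8}\le\log N$, so these pairs contribute
$O(\log^3N)$. For the other pairs, $t=\max\{a,b\}$ exceeds $m$, so that $ma^2b+1\le mt^3+1\le t^4$.
Those with $t=b$ contribute $\ll\sum_{a\le N}(\log^2N)/a\ll\log^3N$, by \eqref{eq-lin} with $k=ma^2$.
Those with $t=a$ contribute
\[
\ll(\log^2N)(\log N+\log^2m)\ll\log^3N,
\]
by \eqref{eq-quad} with $k=mb$ and Lemma \ref{lem-char}.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{th-recip}]
By Lemma \ref{lem-cong}, each prime in the sum satisfies $p\equiv-f\pmod{mab}$ and $mab/3\le p\le N$, for some $a,b$
and some divisor $f$ of $a+b$ or of $ma^2b+1$. In particular $a,b\le N$. Applying Lemma \ref{lem-bt} with $k=mab$
to each of these classes, we find that the sum is
\[
\ll\frac{(\log\log N)^2}m\sum_{a,b\le N}\frac{\tau(a+b)+\tau(ma^2b+1)}{ab}.
\]
The theorem now follows from Proposition \ref{prop-sum}.
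\end{proof}

\begin{proof}[Proof of Theorem \ref{th-count}]
Choose $c>0$ with $64Cc^3\le1/10$, and let
\[
X=\exp\{c\,m^{1/3}/(\log m)^{2/3}\},\qquad N=X^4.
\]
For large $m$ we have $m^{1/4}\le\log N\le m$ and $X^2>m$. By Theorem \ref{th-recip}, the representable primes in
$(X^2,X^4]$ then have reciprocal sum at most $64Cc^3\le1/10$. The reciprocal sum of all the primes in this interval
tends to $\log2>0.69$ as $m\to\infty$. So for large $m$ the exceptional ones have reciprocal sum greater than $1/2$,
and there are more than $X^2/2>X$ of them.

Finitely many $m\ge8$ remain. After decreasing $c$, it is enough to have 2 exceptional primes for each,
and we take those noted in \cite{PW}. A sum of 3 unit fractions is either 3 or at most $5/2$, so 2 and 3 are
exceptional if $m\ne9$. For $m=9$ we use 2 and 5: a representation of $9/5$ would have to contain $1$ and
then $1/2$, leaving $3/10$.
\end{proof}

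Among more than $X$ primes there is one exceeding $X$, and $X>\exp(m^{1/3-\epsilon})$ once $m$ is large in
terms of $\epsilon$. This proves Theorem \ref{th-main}.

\section{Some closing remarks}
For Theorem \ref{th-main} alone, the P\'olya--Vinogradov inequality can be dropped. In the proof of
Lemma \ref{lem-char}, take $U=mb$ for every $b$ and bound the terms with $b<u\le mb$ trivially by $O(\log m)$.
The inner sum then runs over $u\le b\le N$, and for nonsquare $u$ it is $O(1)$ by periodicity.
This gives the lemma with the bound $\log N\log m$, and so Theorem \ref{th-count} with $\log m$ in place of
$(\log m)^{2/3}$.

Theorem \ref{th-recip} also shows that exceptions are the rule in our range. If $m\to\infty$ and
$m^{1/4}\le\log N=o(m^{1/3}/(\log m)^{2/3})$, then the exceptional primes account for all but $o(1)$ of the reciprocal
sum of the primes in $(N^{1/2},N]$. The argument of \cite{PW} locates a majority of exceptions in the shorter interval
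$(N/2,N]$. That refinement is not needed for the theorems above, and it is what we give up by using the weight $1/p$.

\end{document}
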